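\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\nis}{\mathrm{nis}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\divf}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Bloch's formula and local symbols]
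{Bloch's formula for 0-cycles with modulus via local symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Binda, Krishna and Saito that
identifies the Chow group of 0-cycles with modulus on a smooth
quasi-projective surface with the second cohomology of the relative Milnor
$K_2$-sheaf. The inverse of the cycle class map is written down directly.
It is well defined because of the reciprocity law for tame symbols and the
Chinese remainder theorem. The argument is the same over every field.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $X$ be a smooth variety of dimension $d$ over a field $k$, with an
effective Cartier divisor $D$. Higher dimensional class field theory attaches
two class groups to this pair. The group $H^d_{\nis}(X,\sK^M_{d,(X,D)})$ of
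Kato and Saito \cite{KS} is built from Milnor $K$-theory. The Chow group with
modulus $\CH_0(X|D)$ of Kerz and Saito \cite{KeS} involves only points and
curves. Kerz and Saito asked whether the two agree in the limit over $D$, for
$X$ proper over a perfect field of positive characteristic.

Binda, Krishna and Saito \cite{BKS} showed that on a quasi-projective surface
over any field they agree for each $D$. From this they derived the
reciprocity isomorphism of \cite{KeS} over all finite fields, and with it the
rank one case of Deligne's existence conjecture for lisse
$\overline{\mathbb Q}_\ell$-sheaves. The purpose of this paper is to give a
direct proof of their comparison theorem.

\subsection{The main result}
Let $\sK^M_{2,(X,D)}$ be the kernel of $\sK^M_{2,X}\to\sK^M_{2,D}$, in the
Zariski or the Nisnevich topology. The following is \cite[Theorem~1.1]{BKS},
with smoothness relaxed to regularity.

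\begin{thm}\label{thm:Main}
Let $k$ be any field, $X$ a regular (e.g., smooth) quasi-projective surface
over $k$, and $D$ an effective Cartier divisor on $X$. The cycle class map and
the change of topology map are isomorphisms
\[
\CH_0(X|D)\xrightarrow{\cong}H^2_{\zar}(X,\sK^M_{2,(X,D)})
\xrightarrow{\cong}H^2_{\nis}(X,\sK^M_{2,(X,D)}).
\]
\end{thm}

The case $D=0$ goes back to Bloch \cite{Bloch}, Quillen \cite{Quillen} and
Kato \cite{Kato}. The cycle class map with modulus was constructed for
surfaces by Krishna \cite{Krishna}; see \cite{RS} for higher dimensions.
Before \cite{BKS}, the formula was known over algebraically closed fields
\cite{BK} and for affine surfaces over perfect fields \cite{GK1}. Gupta,
Krishna and Rathore \cite{GKR} have since extended the Zariski statement to
surfaces which are regular in codimension one. Gupta and Krishna \cite{GK2}
have treated smooth projective varieties of any dimension over finite fields
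by means of ramification theory. The applications to class field theory follow
from Theorem~\ref{thm:Main} as in \cite[\S~8.3]{BKS}, and we do not repeat that
deduction.

\subsection{Outline of the proof}
The proofs in \cite{BKS} and \cite{GKR} pass to the singular surface
$X\amalg_DX$ through a decomposition theorem for its Chow group. In
\cite{BKS}, Levine's formula for singular surfaces \cite{Levine} is then
extended to all infinite fields by constructing Chern classes from generic
translates in homogeneous spaces, and finite fields are reached by a transfer
argument. We need none of these steps, and we use no Bertini theorem and no
resolution of singularities of surfaces. Apart from textbook algebraic
geometry, our inputs are the coniveau spectral sequence and four classical
facts about $K_2$, stated in \S~\ref{sec:K2}.

The group $H^2(X,\sK^M_{2,(X,D)})$ is generated by the closed points of
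$X\setminus D$ and by functions on branches of curves at the points $x\in D$.
By weak approximation on the curve, such a function has a class in
$\CH_0(X|D)$. This is our candidate for the inverse map. The problem is to
show that it respects the local relations at $x$. These say that a certain
local symbol $(f,g)_x\in\CH_0(X|D)$ vanishes when, at the generic points of $D$
near $x$, the function $f$ is congruent to $1$ modulo $D$ and $g$ is a unit.

The sum of the local symbols over all points of $D$ is zero. It therefore
suffices to modify $f$ and $g$ so that the symbol at $x$ is unchanged while all
the others visibly vanish. If the curves through $x$ in the divisor of $f$ meet
those in the divisor of $g$ nowhere else, the Chinese remainder theorem does
this. A blow-up away from $x$ removes any further intersection points, and one
Steinberg relation removes common components.

The framework is borrowed. The idelic description of $\CH_0(X|D)$ is due to
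Wiesend \cite{Wiesend} and Kerz--Saito. The use of tame symbols and their
reciprocity law to produce relations in this group comes from
\cite[\S~1]{KeS}, whose last two lemmas are the closest antecedent of our
argument. The presentation of the cohomology follows \cite[\S~1]{KS}. The use
of the $K$-theory of modules of finite projective dimension in Bloch's formula
is familiar from \cite{Levine}. Our contribution is the vanishing argument of
\S~\ref{sec:Vanishing}, together with the short local proof of
Lemma~\ref{lem:Units}.

In \S~\ref{sec:Chow} we define the local symbols. In \S~\ref{sec:Cycle} we
present the cohomology groups and show that the cycle class map exists and is
surjective. The key result is Proposition~\ref{prop:Key} in
\S~\ref{sec:Vanishing}. We deduce Theorem~\ref{thm:Main} in
\S~\ref{sec:Proof}.

\section{The Chow group with modulus and its local symbols}\label{sec:Chow}
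This section fixes the notation, lists the results from $K$-theory that we
use, and introduces the local symbols.

\subsection{Notations}
We keep $k$, $X$ and $D$ as in Theorem~\ref{thm:Main}. We may and do assume
that $X$ is connected. We write $U=X\setminus D$, and $\sZ_0(U)$ for the free
abelian group on the closed points of $U$. The normalization of an integral
curve $C$ is $C^N$. A finite set of points on a quasi-projective scheme lies in
an affine open, and hence has a semi-local ring.

For a semi-local ring $R$, the group $K^M_2(R)$ is the quotient of
$R^\times\otimes R^\times$ by the elements $a\otimes(1-a)$ with
$a,1-a\in R^\times$. For $\pi\in R$, we let $K_2^M(R,\pi)$ be the kernel of
$K^M_2(R)\to K^M_2(R/\pi)$. The tame symbol at a discrete valuation $v$ sends
$\{f,g\}$ to the residue class of $(-1)^{v(f)v(g)}f^{v(g)}g^{-v(f)}$.

\subsection{Classical facts on $K_2$}\label{sec:K2}
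We use the following results.

\smallskip\noindent
{\bf (K1)} If $R$ is semi-local with infinite residue fields, then
$K^M_2(R)\cong K_2(R)$ \cite{vdK}. The group $K_2$ of any local ring is
generated by symbols \cite{DS}. In particular, a surjection of local rings
induces a surjection on $K_2$.

\smallskip\noindent
{\bf (K2)} If $R$ is a regular semi-local domain essentially of finite type
over $k$, the Gersten sequence
\[
0\to K_2(R)\to K_2(\Frac R)\xrightarrow{\partial}
\bigoplus_{{\rm ht}\,\fp=1}k(\fp)^\times\xrightarrow{\ord}
\bigoplus_{{\rm ht}\,\fp=2}\Z\to0
\]
is exact \cite[\S~7, Theorem~5.11]{Quillen}. By passage to the limit, this
also holds for filtered colimits of such rings along flat maps. This covers the
henselizations, and their localizations, which occur below.

\smallskip\noindent
{\bf (K3)} If $Y$ is a normal integral surface over $k$ and
$\alpha\in K_2(k(Y))$, then $\sum_C\divf(\partial_C\alpha)=0$ in $\sZ_0(Y)$,
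where $C$ runs through the integral curves on $Y$. See \cite{Kato} or
\cite[\S~49]{EKM}.

\smallskip\noindent
{\bf (K4)} Let $S$ be a multiplicative set of non-zero divisors in a
Noetherian ring $A$. Let $\mathbf H_S(A)$ be the exact category of finitely
generated $S$-torsion modules of projective dimension at most one. There is an
exact localization sequence
\[
K_2(A)\to K_2(S^{-1}A)\xrightarrow{\delta}K_1(\mathbf H_S(A))\to K_1(A)\to
K_1(S^{-1}A).
\]
It is natural, through $M\mapsto M\otimes_AA'$, for homomorphisms $A\to A'$
which take $S$ to non-zero divisors. If $A$ is a discrete valuation ring with
residue field $\kappa$ and $S^{-1}A=\Frac A$, then
$K_1(\mathbf H_S(A))=\kappa^\times$ by d\'evissage and, with a suitable sign
convention, $\delta$ is the tame symbol. See \cite{Grayson} or
\cite[Chapter~V, \S\S~6, 7]{Weibel}.

\subsection{The local maps on curves}\label{sec:Curves}
By a \emph{curve over $X$} we mean a proper morphism $\nu\colon C\to X$ from an
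integral normal curve such that $\nu(C)\not\subset D$. Let
$C_\infty=\nu^{-1}(D)$, a finite set. For $v\in C_\infty$, let $k(C)_v$ be the
completion of $k(C)$ at $v$, and put
$G_v=1+\pi\widehat{\sO}_{C,v}\subset k(C)_v^\times$, where $\pi$ is a local
equation of $D$ at $\nu(v)$. Let $G(C)$ be the group of those
$a\in k(C)^\times$ which lie in $G_v$ for all $v\in C_\infty$. For any
$a\in k(C)^\times$, put
\[
\divf_U(a)=\sum_{v\notin C_\infty}v(a)\,[k(v):k(\nu(v))]\,[\nu(v)]\in\sZ_0(U).
\]
The group $\CH_0(X|D)$ is the quotient of $\sZ_0(U)$ by all the subgroups
$\divf_U(G(C))$. The usual definition admits only finite $\nu$. This makes no
difference: if $\nu$ is not finite, it maps a complete curve to a point of $U$,
and $\divf_U=0$ since principal divisors have degree zero.

Weak approximation gives
\begin{equation}\label{eqn:WA}
k(C)^\times/G(C)\xrightarrow{\cong}\bigoplus_{v\in C_\infty}k(C)_v^\times/G_v.
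\end{equation}
Hence there are unique homomorphisms
$\iota_v\colon k(C)_v^\times\to\CH_0(X|D)$, for $v\in C_\infty$, such that
\begin{equation}\label{eqn:iota}
\iota_v(G_v)=0\quad\text{and}\quad
\divf_U(a)+\sum_{v\in C_\infty}\iota_v(a)=0\ \text{ for all }a\in k(C)^\times.
\end{equation}

\begin{lem}\label{lem:Norm}
Let $C'\to C$ be a finite $X$-morphism of curves over $X$.
\begin{enumerate}
\item We have $\divf_U(G(C'))\subset\divf_U(G(C))$. In particular, the
normalizations of the integral curves on $X$ suffice to define $\CH_0(X|D)$.
\item If $v'\in C'_\infty$ lies over $v\in C_\infty$ and $k(C)_v=k(C')_{v'}$,
then $\iota_{v'}=\iota_v$.
\end{enumerate}
\end{lem}
\begin{proof}
The norm $N\colon k(C')^\times\to k(C)^\times$ satisfies
$\divf_U\circ N=\divf_U$ \cite[Proposition~1.4]{Fulton}. At $w\in C_\infty$ it
is the product of the local norms at the points $w'$ over $w$. These take
$G_{w'}$ into $G_w$, because $\widehat\sO_{C',w'}$ is finite and free over
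$\widehat\sO_{C,w}$. This proves (1).

For (2), let $a\in k(C)_v^\times$. Choose $a'\in k(C')^\times$ which lies in
$aG_{v'}$, and in $G_{w'}$ for all other $w'\in C'_\infty$. Then $Na'$ lies in
$aG_v$, and in $G_w$ for all other $w\in C_\infty$. Thus
$\iota_{v'}(a)=-\divf_U(a')=-\divf_U(Na')=\iota_v(a)$.
\end{proof}

\subsection{The local symbols on surfaces}\label{sec:Symbols}
By a \emph{surface over $X$} we mean a proper surjective morphism
$p\colon Y\to X$ from a normal integral quasi-projective surface. We write
$E=p^*D$, and $\sI\subset\sO_Y$ for its ideal. If $C\subset Y$ is an integral
curve not contained in $E$, then $C^N$ is a curve over $X$. For a closed point
$y\in E$ and $f,g\in k(Y)^\times$, we can therefore define
\begin{equation}\label{eqn:Symbol}
(f,g)_y=\sum_{C\not\subset E}\ \sum_{v\in C^N,\ v\mapsto y}
\iota_v(\partial_C\{f,g\})\in\CH_0(X|D).
\end{equation}
This is bimultiplicative in $f$ and $g$. Only the finitely many components of
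$\divf(f)$ and $\divf(g)$ contribute, so it is zero for almost all $y$.

\begin{lem}\label{lem:Symbols}
The local symbols have the following properties.
\begin{enumerate}
\item $\sum_{y\in E}(f,g)_y=0$.
\item If $f\in1+\sI_y$, then $(f,g)_y=0$ for all $g$.
\item Given $f$ and $y$, there is an $n\ge1$ such that $(f,g)_y=0$ for all
$g\in1+\fm_y^n$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eqn:iota}, the sum in (1) is
$-\sum_{C\not\subset E}\divf_U(\partial_C\{f,g\})$. Up to sign, this is
obtained by restricting the cycle in (K3) to $Y\setminus E$ and pushing it
forward to $U$. So it is zero.

In (2), the tame symbol along a curve $C$ through $y$ is a power of $f|_C$,
which lies in $G_v$ for every $v$ over $y$. In (3), $g$ is a unit at $y$, so
the tame symbol along such a curve is a power of $g|_C$ and is trivial unless
$C$ is a component of $\divf(f)$. These components give finitely many pairs
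$(C,v)$. It suffices to take $n$ at least the multiplicity of the pull-back of
$D$ at each of these points $v$.
\end{proof}

\section{The cycle class map}\label{sec:Cycle}
In this section $\tau$ is either the Zariski or the Nisnevich topology, and
$\sF=\sK^M_{2,(X,D)}$. For a local ring $O$, we let $O^\tau$ be $O$ in the
first case and its henselization in the second. We shall present
$H^2_\tau(X,\sF)$ and construct a surjection onto it from $\CH_0(X|D)$.

\subsection{The local set-up}\label{sec:Local}
Let $x\in X$ be a closed point and $\pi\in\sO_{X,x}$ an equation of $D$. The
ring $A_x=\sO_{X,x}^\tau$ is regular local of dimension two, hence factorial.
Let $L_x$ be its fraction field and $P_x$ the set of its height one primes not
containing $\pi$. The tame symbols give a map
\[
\partial\colon K_2(L_x)\to J_x:=\bigoplus_{\fp\in P_x}k(\fp)^\times .
\]
If $x\in D$, let $S_x\subset A_x$ be the set of elements prime to $\pi$, and
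let $R_x=S_x^{-1}A_x$. This is a semi-local principal ideal domain whose
maximal ideals are generated by the prime factors of $\pi$. We let
$N_x\subset K_2(L_x)$ be the subgroup generated by the symbols
\[
\{f,g\}\quad\text{with } f\in1+\pi R_x,\ g\in R_x^\times .
\]
If $x\in U$, we put $N_x=K_2(L_x)$.

Each $\fp\in P_x$ lies over the generic point of an integral curve
$C\not\subset D$ on $X$. We call it a \emph{branch} of $C$ at $x$, and write
$B_\fp$ for the normalization of $A_x/\fp$. Since normalization commutes with
\'etale base change, $C^N\times_X\Spec A_x$ is the disjoint union of the
schemes $\Spec B_\fp$ over the branches of $C$ at $x$. In particular, $B_\fp$
is finite over $A_x$. In the Zariski case there is one branch, and $B_\fp$ is
the semi-local ring of $C^N$ at the points over $x$. In the Nisnevich case the
branches correspond bijectively to the points $v\in C^N$ over $x$, and
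$B_\fp=\sO^h_{C^N,v}$.

\subsection{The presentation of the cohomology}
For a discrete valuation ring $O$ and $\pi\in O$, put
\[
Q(O)=\Coker\big(K^M_2(O^\tau,\pi)\to K_2(\Frac O^\tau)\big).
\]
All the discrete valuation rings in this section have infinite residue fields,
since these contain function fields of curves. So (K1) applies to them even
when $k$ is finite.

\begin{lem}\label{lem:Semilocal}
Let $R$ be either $R_x$ for some $x\in D$, or the semi-local ring of $X$ at the
generic points of $D\neq\emptyset$. Let $L=\Frac R$ and let $\pi\in R$ be an
equation of $D$. Then
\[
0\to K^M_2(R,\pi)\to K_2(L)\to\bigoplus_{\fq}Q(R_\fq)\to0
\]
is exact, where $\fq$ runs through the maximal ideals of $R$. The first group
is generated by the symbols $\{f,g\}$ with $f\in1+\pi R$ and $g\in R^\times$.
\end{lem}
\begin{proof}
By (K1) and (K2), we have exact sequences
\begin{gather*}
0\to K_2(R)\to K_2(L)\to\bigoplus_\fq k(\fq)^\times\to0,\\
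0\to\bigoplus_\fq K_2(R_\fq^\tau/\pi)\to\bigoplus_\fq Q(R_\fq)\to
\bigoplus_\fq k(\fq)^\times\to0.
\end{gather*}
The first maps to the second, by the identity on the right. As
$R/\pi=\prod_\fq R^\tau_\fq/\pi$, the map on the left is the surjection
$K^M_2(R)\to K^M_2(R/\pi)$. The snake lemma gives the first assertion. The
second holds because $(R/\pi)^\times=R^\times/(1+\pi R)$, every Steinberg
relation of $R/\pi$ lifts to $R$, and symbols are skew-symmetric.
\end{proof}

\begin{prop}\label{prop:Presentation}
For every closed point $x$ we have $H^2_x(X_\tau,\sF)\cong J_x/\partial N_x$.
There is an exact sequence
\[
\bigoplus_{C\not\subset D}k(C)^\times\xrightarrow{d}
\bigoplus_xJ_x/\partial N_x\to H^2_\tau(X,\sF)\to0,
\]
where $C$ runs through the integral curves on $X$ not contained in $D$. For
$a\in k(C)^\times$, the component of $d(a)$ at $x$ has the entry $a$ at each
branch of $C$ and is trivial elsewhere.
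\end{prop}
\begin{proof}
Let $W$ be $X$ or the punctured spectrum $W_x$ of $A_x$. Consider the coniveau
spectral sequence
\[
E_1^{i,j}=\bigoplus_{w\in W^{(i)}}H^{i+j}_w(W_\tau,\sF)\Rightarrow
H^{i+j}_\tau(W,\sF).
\]
In both topologies the cohomological dimension is at most the Krull dimension
(see \cite[\S~1.2]{KS}), so $E_1^{i,j}=0$ for $j>0$. Hence $H^n_\tau(W,\sF)$ is
the cokernel of $E_1^{n-1,0}\to E_1^{n,0}$ for $n=\dim W$.

The spectrum of a ring $O^\tau$ has no higher $\tau$-cohomology. Excision and
the long exact sequence with supports therefore give
$H^2_x(X_\tau,\sF)=H^1_\tau(W_x,\sF)$ and, for $w$ of codimension one,
$H^1_w(W_\tau,\sF)=Q(\sO_{W,w})=:Q_w$. We obtain
\begin{align}
H^2_x(X_\tau,\sF)&=\Coker\Big(K_2(L_x)\to\bigoplus_{w\in W_x^{(1)}}Q_w\Big),
\label{eqn:Loc}\\
H^2_\tau(X,\sF)&=\Coker\Big(\bigoplus_{w\in X^{(1)}}Q_w\to
\bigoplus_xH^2_x(X_\tau,\sF)\Big).\label{eqn:Glob}
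\end{align}
The map in \eqref{eqn:Glob} is induced by the restrictions $Q_w\to Q_{w'}$ for
the points $w'\in W_x$ over $w$. If $w$ lies over $U$, the tame symbol
identifies $Q_w$ with $k(w)^\times$, by (K1) and (K2).

It remains to eliminate the points $w$ over $D$. For $x\in D$,
Lemma~\ref{lem:Semilocal} says that $K_2(L_x)$ maps onto the sum of the
corresponding terms of \eqref{eqn:Loc}, with kernel $N_x$. This gives the first
assertion. The same lemma says that $K_2(k(X))=E_1^{0,0}$ maps onto the sum of
the $Q_w$ over the generic points $w$ of $D$. Since $E_1^{\bullet,0}$ is a
complex, omitting these terms from \eqref{eqn:Glob} does not change the
cokernel.
\end{proof}

\subsection{Existence and surjectivity}
For $x\in U$, (K2) gives $\ord\colon J_x/\partial N_x\xrightarrow{\cong}\Z$.
The image of $1\in\Z$ in $H^2_\tau(X,\sF)$ is the usual cycle class of $x$.
Proposition~\ref{prop:Presentation} now reads
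\begin{equation}\label{eqn:Pres}
H^2_\tau(X,\sF)=\Coker\Big(\bigoplus_{C\not\subset D}k(C)^\times
\xrightarrow{d}\sZ_0(U)\oplus\bigoplus_{x\in D}J_x/\partial N_x\Big).
\end{equation}
In both topologies the first component of $d$ is $\divf_U$, computed on $C^N$
\cite[Example~1.2.3]{Fulton}. In particular, the change of topology preserves
$\ord$, and hence the cycle classes.

\begin{lem}\label{lem:Units}
Let $x\in D$, $\fp\in P_x$ and $u\in1+\pi B_\fp$. Then
$u\in k(\fp)^\times\subset J_x$ lies in $\partial N_x$.
\end{lem}
\begin{proof}
We drop the subscript $x$ and write $B=B_\fp$. The finite $A$-module $B$ is
killed by a generator of $\fp$, which lies in $S$. It has positive depth since
$\pi$ is a non-zero divisor on it. Thus $B\in\mathbf H_S(A)$ by the
Auslander--Buchsbaum formula. As $\pi$ lies in the Jacobson radical of $B$,
multiplication by $u$ is an automorphism. It defines a class
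$[B,u]\in K_1(\mathbf H_S(A))$. The map $K_1(A)=A^\times\to K_1(R)=R^\times$ is
injective, so (K4) gives $\alpha\in K_2(R)$ with $\delta(\alpha)=[B,u]$.

The elements of $S$ are non-zero divisors in $A/\pi$, and the image of $[B,u]$
in $K_1(\mathbf H_S(A/\pi))$ is $[B/\pi B,1]=0$. By (K4) for $A/\pi$, the image
of $\alpha$ in $K_2(R/\pi)$ comes from $K_2(A/\pi)$, and hence from $K_2(A)$ by
(K1). Subtracting an element of $K_2(A)$ from $\alpha$ does not change
$\delta(\alpha)$. We may therefore assume that $\alpha$ dies in $K_2(R/\pi)$.
Then $\alpha\in N$ by (K1) and Lemma~\ref{lem:Semilocal}.

Finally, apply (K4) to $A\to A_\fq$ for $\fq\in P$. The module
$B\otimes_AA_\fq$ is $k(\fp)$ if $\fq=\fp$ and is zero otherwise. Hence
$\partial(\alpha)=u$.
\end{proof}

\begin{cor}\label{cor:Surjective}
The cycle classes induce a surjective homomorphism
\[
\rho_\tau\colon\CH_0(X|D)\to H^2_\tau(X,\sF).
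\]
\end{cor}
\begin{proof}
Let $C\not\subset D$ be an integral curve on $X$ and let $a\in G(C^N)$. By
Lemma~\ref{lem:Units}, $d(a)=(\divf_U(a),0)$ in \eqref{eqn:Pres}. In view of
Lemma~\ref{lem:Norm}(1), this shows that $\rho_\tau$ is well defined.

Now let $\fp$ be a branch of $C$ at $x\in D$, and let $c\in k(\fp)^\times$. By
\eqref{eqn:WA}, there is an $a\in k(C)^\times$ which lies in
$c(1+\pi B_\fp)$, and in $1+\pi B_\fq$ for all other branches $\fq$ of $C$ at
points of $D$. Lemma~\ref{lem:Units} gives $d(a)=(\divf_U(a),c)$. So the class
of $c$ is $-\rho_\tau(\divf_U(a))$, and $\rho_\tau$ is surjective by
\eqref{eqn:Pres}.
\end{proof}

\section{The vanishing of local symbols}\label{sec:Vanishing}
In this section we take $\tau=\nis$, fix a closed point $x\in D$, and write
$A,L,S,R$ for $A_x,L_x,S_x,R_x$. A prime $\fp\in P_x$ corresponds to a curve
$C\subset X$ and a point $v\in C^N$ over $x$, and $k(\fp)\subset k(C)_v$. The
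maps $\iota_v$ thus add up to a homomorphism
\[
\sigma_x\colon J_x\to\CH_0(X|D).
\]
For $f,g\in L^\times$, we put $\langle f,g\rangle=\sigma_x(\partial\{f,g\})$.
Our goal is to show that $\sigma_x$ kills $\partial N_x$.

\subsection{Two preliminary lemmas}
The first lemma lets us compute $\langle f,g\rangle$ on a surface over $X$. The
second is a form of the Chinese remainder theorem.

\begin{lem}\label{lem:Etale}
Let $Y$ be a surface over $X$. Let $y\in Y$ be a point over $x$ at which
$Y\to X$ is \'etale, with $k(y)=k(x)$, so that $\sO^h_{Y,y}=A$ and
$k(Y)\subset L$. Then $\langle f,g\rangle=(f,g)_y$ for all
$f,g\in k(Y)^\times$.
\end{lem}
\begin{proof}
The description of branches in \S~\ref{sec:Local} applies to $(Y,y)$ as well.
So the pairs $(C',v')$ in \eqref{eqn:Symbol} correspond bijectively to the
primes $\fp\in P_x$. As $\sO_{Y,C'}\to A_\fp$ has ramification index one,
$\partial_\fp\{f,g\}$ is the image of $\partial_{C'}\{f,g\}$ in
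$k(\fp)^\times$. Let $(C,v)$ be the pair on $X$ which corresponds to $\fp$. The
map $C'^N\to C^N$ is proper and non-constant, hence finite. It takes $v'$ to
$v$, and the local rings at both points have henselization $B_\fp$. Thus
$\iota_{v'}=\iota_v$ by Lemma~\ref{lem:Norm}(2).
\end{proof}

Let $(Y,y)$ be as in this lemma and put $O=\sO_{Y,y}$. For $0\ne e\in O$, let
$Z(e)$ be the closure of $\Spec(O/e)$ in $Y$, with its reduced structure. It is
the union of those components of $\divf(e)$ which pass through $y$.

\begin{lem}\label{lem:CRT}
Let $T\subset Y\setminus(Z(e)\cup\{y\})$ be a finite set of closed points, and
let $\Lambda$ be the semi-local ring of $Y$ at $T\cup\{y\}$.
\begin{enumerate}
\item $O=\Lambda+eO$.
\item For every $n\ge1$ there is an $e'\in\Lambda$ such that
$e'\in e(1+\fm_y^n)$ and $e'\in1+\fm_t^n$ for all $t\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
The ideal $\mathfrak a=\Lambda\cap eO$ defines the scheme-theoretic closure of
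$\Spec(O/e)$ in $\Spec\Lambda$. Hence $\mathfrak a_y=eO$ and
$\mathfrak a_t=\sO_{Y,t}$ for $t\in T$. It follows that $\Lambda/\mathfrak a$
equals its localization $O/eO$, which is (1). By the Chinese remainder theorem
for the $\Lambda$-module $\mathfrak a$, the map
\[
\mathfrak a\to eO/e\fm_y^n\times\prod_{t\in T}\sO_{Y,t}/\fm_t^n
\]
is surjective. Any preimage of $(e,1,\dots,1)$ satisfies (2).
\end{proof}

\subsection{The case without common components}
We now come to the main step.

\begin{lem}\label{lem:Coprime}
Let $f\in1+\pi R$ and $g\in S$. Assume that $f$ is a unit at every height one
prime of $A$ which contains $g$. Then $\langle f,g\rangle=0$.
\end{lem}
\begin{proof}
Write $f=b'/b$ in lowest terms in $A$. Then $b$ and $b'$ are prime to $\pi g$,
and $b'-b\in\pi R\cap A=\pi A$.

\smallskip
\emph{Step 1: choice of a surface.} Choose a connected affine \'etale
neighborhood $(V,y)$ of $x$, with $k(y)=k(x)$, such that $O=\sO_{V,y}$ contains
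$b$, $g$ and $(b'-b)/\pi$. The elements $bb'$, $g$ and $\pi$ are pairwise
coprime in $O$, since they are so in $A$. Let $Y$ be the normalization of $X$
in $k(V)$. It is a surface over $X$, and contains $V$ as an open subscheme by
Zariski's main theorem.

The scheme-theoretic intersection $Z(bb')\cap Z(g)$ is finite. Blow up the part
of it which is supported away from $y$. The strict transforms of $Z(bb')$ and
$Z(g)$ then meet at most in $y$ \cite[Exercise~II.7.12]{Hartshorne}. We replace
$Y$ by the normalization of this blow-up, which is again a surface over $X$.
Nothing has changed near $y$, and now
\begin{equation}\label{eqn:Separate}
Z(bb')\cap Z(g)\subset\{y\}.
\end{equation}
Let $E$ and $\sI$ be as in \S~\ref{sec:Symbols}. By Lemma~\ref{lem:Etale}, we
have to show that $(f,g)_y=0$.

\smallskip
\emph{Step 2: modification of $f$.} The sets $Z(bb')\cap E$ and $Z(g)\cap E$
are finite, as $bb'$ and $g$ are prime to $\pi$. By \eqref{eqn:Separate}, we
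can choose a finite set of closed points
$T\subset E\setminus(Z(bb')\cup\{y\})$ which contains
$(Z(g)\cap E)\setminus\{y\}$ and meets every irreducible component of $E$. Let
$\Lambda$ be the semi-local ring at $T\cup\{y\}$. The ideal of $E$ in $\Lambda$
is invertible, so it has a generator $\varpi$.

By Lemma~\ref{lem:CRT}(2), after multiplying $b$ and $b'$ by a common unit of
$O$, we may assume that $b$ lies in $\Lambda$ and is a unit at every point of
$T$. Write $b'=b+\varpi c$ with $c\in O$. By Lemma~\ref{lem:CRT}(1), we have
$c=c_0+b'r$ with $c_0\in\Lambda$ and $r\in O$. Put
\[
f'=f\cdot(1-\varpi r)=1+\frac{\varpi c_0}{b}.
\]
The first expression and Lemma~\ref{lem:Symbols}(2) give $(f',g)_y=(f,g)_y$.
The second shows that $f'\in1+\sI_t$ for all $t\in T$.

\smallskip
\emph{Step 3: modification of $g$.} Let
\[
T'=\{t\in E\setminus\{y\}\mid f'\notin1+\sI_t\}.
\]
The condition $f'\in1+\sI_t$ is open and holds on $T$, which meets every
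component of the curve $E$. So $T'$ is a finite set of closed points. It is
disjoint from $T$, and therefore from $Z(g)$. Choose $n$ so that
Lemma~\ref{lem:Symbols}(3) holds for $f'$ at every point of $T'\cup\{y\}$.
Lemma~\ref{lem:CRT}(2), applied to $T'$, gives $g'\in g(1+\fm_y^n)$ with
$g'\in1+\fm_t^n$ for all $t\in T'$.

By the choice of $n$, we have $(f',g')_y=(f',g)_y$, and $(f',g')_t=0$ for
$t\in T'$. At all remaining closed points $t\in E$ we have $(f',g')_t=0$ by
Lemma~\ref{lem:Symbols}(2). Lemma~\ref{lem:Symbols}(1) now yields
\[
(f,g)_y=(f',g')_y=\sum_{t\in E}(f',g')_t=0.\qedhere
\]
\end{proof}

\subsection{The general case}
A Steinberg relation removes the extra hypothesis.

\begin{prop}\label{prop:Key}
We have $\langle f,g\rangle=0$ for all $f\in1+\pi R$ and $g\in R^\times$. That
is, $\sigma_x(\partial N_x)=0$.
\end{prop}
\begin{proof}
The group $R^\times$ is generated by $A^\times$ and the prime elements of $A$
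which lie in $S$. Lemma~\ref{lem:Coprime} covers $g\in A^\times$. So let
$g\in S$ be a prime element, with valuation $v_g$. It suffices to find one
$h\in1+\pi R$ such that
\[
v_g(h)=-1\quad\text{and}\quad\langle h,g\rangle=0.
\]
Indeed, we then have $\langle f,g\rangle=\langle fh^{v_g(f)},g\rangle$, and
this is zero by Lemma~\ref{lem:Coprime}.

By prime avoidance, the maximal ideal of $A$ contains an element $s$ prime to
the non-zero element $\pi g(g-\pi)$. Put $e=(1-s)g-\pi$. Since $1-s$ is a unit
and $e\equiv g-\pi\pmod s$, the four elements $\pi,g,s,e$ are pairwise coprime.
The elements
\[
h=1+\frac{\pi}{sg}=\frac{g-e}{sg},\qquad
h'=1-\frac{\pi}{(1-s)g}=\frac{e}{(1-s)g}
\]
lie in $1+\pi R$, and $v_g(h)=-1$. Moreover, $h$ is a unit at the prime factors
of $e$, and $h'$ is a unit at the prime factors of $s$. Hence
$\langle h,e\rangle=\langle h',s\rangle=0$ by Lemma~\ref{lem:Coprime}. On the
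other hand, $1-sh=e/g=(1-s)h'$, so that in $K_2(L)$ we have
\[
0=\{sh,1-sh\}=\{h,e/g\}+\{s,(1-s)h'\}=\{h,e\}-\{h,g\}-\{h',s\}.
\]
It follows that $\langle h,g\rangle=0$.
\end{proof}

\section{The proof of the main result}\label{sec:Proof}
It remains to assemble the maps $\sigma_x$ into an inverse of the cycle class
map.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $\tau=\nis$. By Proposition~\ref{prop:Key}, the quotient map on $\sZ_0(U)$
and the maps $\sigma_x$ define a homomorphism
\[
\sZ_0(U)\oplus\bigoplus_{x\in D}J_x/\partial N_x\to\CH_0(X|D).
\]
For $a\in k(C)^\times$, it sends $d(a)$ to
$\divf_U(a)+\sum_{v\in(C^N)_\infty}\iota_v(a)$, which is zero by
\eqref{eqn:iota}. By \eqref{eqn:Pres}, it descends to a homomorphism
$\sigma\colon H^2_\nis(X,\sF)\to\CH_0(X|D)$, and
$\sigma\circ\rho_\nis$ is the identity. Thus $\rho_\nis$ is injective.

Let $\lambda\colon H^2_\zar(X,\sF)\to H^2_\nis(X,\sF)$ be the change of
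topology map. Since $\rho_\nis=\lambda\circ\rho_\zar$, the map $\rho_\zar$ is
injective too. Both $\rho_\zar$ and $\rho_\nis$ are surjective by
Corollary~\ref{cor:Surjective}. Hence both are isomorphisms, and so is
$\lambda$.
\end{proof}

\end{document}
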